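\documentclass[11pt]{scrartcl}
\usepackage[a4paper,total={16cm,24cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{The Core in Approval-Based Multiwinner Voting with Candidate Qualities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Every approval-based committee election has a core-stable committee. We ask
what remains of this recent theorem when candidates have quality scores and
voters care about the total quality of their representatives. It fails in a
strong sense: there are elections with four quality scores in which every
committee of size $k$ is blocked by a coalition whose members all improve by a
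factor of $\Omega(k^{1/3})$. However, an arbitrarily small slack in the quota
restores a constant guarantee. For every $\varepsilon>0$, a polynomial-time rule
selects a committee that no coalition with $1+\varepsilon$ times the usual
number of voters can improve on by more than a factor of
$O(\varepsilon^{-1}\log\varepsilon^{-1})$. The guarantee has no additive error
term. It extends to participatory budgeting, including cost utilities, and to
voters who agree only on the order of the qualities. We prove that it is optimal
up to the logarithm in each of these two extensions. For arbitrary additive
utilities, no finite factor is possible for any $\varepsilon<1$. Without any
slack, we show that a factor of $O(\sqrt{k\log k})$ can always be achieved, and
that the optimal factor is $\Theta(k)$ when voters agree only on the order.
\end{abstract}

\section{Introduction}

When a shortlist, a review panel, or a slate of public projects is chosen by
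approval voting, the candidates usually differ in more than their popularity.
\citet{BDKU26} model this by giving every candidate a quality score. They adapt
the justified representation axioms, so that a cohesive group of voters cannot
be served with poor candidates when it agrees on good ones.

Those axioms protect groups whose members approve the same candidates. The
classical requirement that protects \emph{every} group is the \emph{core}: no
group should be able to fill its proportional share of the seats in a way that
all its members prefer. Whether the core of an approval election can be empty
was the central question of the area from \citet{ABCEFW17} until
\citet{BGP26} proved that it cannot. It is natural to ask whether this
guarantee survives the introduction of qualities and, if it does not, how much
it has to be weakened. There are three established ways to weaken it.

\begin{description}
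\item[Ignoring one candidate.] An objection counts only if every member gains at
least the value of one top candidate. This version is satisfiable for all
additive utilities \citep{Sko26}. But a voter who has any representative at all
can then never ask for a single better one, however large the difference in
quality. This is the very objection that quality scores are meant to express.
\item[Requiring a larger gain.] Every member has to improve by a factor of more
than $\alpha$.
\item[Requiring a larger group.] The group needs $1+\varepsilon$ times its usual
size. We call $\varepsilon$ the \emph{slack}.
\end{description}

We do without the first relaxation and study the trade-off between the other
two.

\subsection{Our Contributions}

We consider \emph{value utilities}, where an approved candidate is worth its
quality, and the broader class of \emph{quality-consistent utilities}, where
each voter may use her own non-decreasing function of quality. We also allow
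candidates to have costs. Table~\ref{tab:results} summarizes the results.

In Section~\ref{sec:limits}, we show that without slack no constant factor is
achievable (Theorem~\ref{thm:unit}). The factor must be $\Omega(k^{1/3})$ for
value utilities. For quality-consistent utilities, the optimal factor is
$\Theta(k)$.

In Section~\ref{sec:rule}, we prove our main positive result. For every slack
$\varepsilon>0$, a rule consisting of three greedy passes achieves
$\alpha=O(\varepsilon^{-1}\log\varepsilon^{-1})$ (Theorem~\ref{thm:rule}). The
factor depends neither on the size of the instance nor on the range of the
qualities and costs. The outcome comes with a certificate that is easy to check.

In Section~\ref{sec:price}, we examine whether the special structure of value
utilities permits more. It does in instances of moderate size: with $m$
candidates, $\alpha=O(\sqrt{\log(m/\varepsilon)/\varepsilon})$ is achievable.
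For committees, the same argument gives $O(\sqrt{k\log k})$ without slack
(Theorem~\ref{thm:sqrt}). In general it does not: with costs,
$\alpha=\Omega(1/\varepsilon)$ is necessary even for value utilities
(Theorem~\ref{thm:costs}).

Two gaps remain. One is the factor $\log\varepsilon^{-1}$. The other is the
exact exponent for value utilities with unit costs.

\begin{table}[t]
\centering\small
\caption{The best factor $\alpha$ that can be guaranteed. The notation
$\tilde O$ and $\tilde\Theta$ hides one factor $\log\varepsilon^{-1}$. The first
and last rows follow from earlier work.}
\label{tab:results}
\begin{tabular}{llll}
\toprule
Utilities & Costs & No slack & Slack $\varepsilon\in(0,1)$\\
\midrule
approval & unit & $1$ & $1$\\
value & unit & $\Omega(k^{1/3})$, $O(\sqrt{k\log k})$
      & $\Omega(\varepsilon^{-1/3})$, $\tilde O(1/\varepsilon)$\\
value & arbitrary & unbounded & $\tilde\Theta(1/\varepsilon)$\\
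quality-consistent & unit & $\Theta(k)$ & $\tilde\Theta(1/\varepsilon)$\\
quality-consistent & arbitrary & unbounded & $\tilde\Theta(1/\varepsilon)$\\
additive & unit & $\infty$ & $\infty$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Related Work}

The model is due to \citet{BDKU26}, who do not study the core. The core
strengthens their axiom value-EJR. In participatory budgeting, value utilities
are known as uniform utilities \citep{KRE25}. They include cost utilities, where
the quality of a project is its cost. For cost utilities, \citet{Mal23} shows
that the core can be empty, and \citet{LNNRV26} determine the best approximation
for three agents.

For general additive utilities, no purely multiplicative approximation of the
core exists \citep{FMS18}. Positive results have therefore taken one of two
forms. The first allows an additive error of one candidate. This line leads from
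a logarithmic factor \citep{PPS21} through a constant factor \citep{MSWW22} to
the factor $1$ \citep{Sko26}. The second requires coalitions to be larger by a
sizeable constant. \citet{JMW20} show that a factor of $32$ suffices, and
\citet{SN26} improve this to $6.24$.

\citet{JMW20} also show that no factor below $2$ suffices when voters compare
committees by their favorite member. Giving such voters rapidly increasing
additive utilities turns every improvement into an improvement by an arbitrarily
large factor, which yields the last row of Table~\ref{tab:results}. Our results
show that agreement on the order of the qualities lowers this threshold to
exactly $1$, and they quantify how $\alpha$ diverges as the threshold is
approached.

\section{Model}
\label{sec:model}

Let $V$ be a set of $n$ voters and $C$ a set of $m$ candidates. Voter $i$
approves the set $A_i\subseteq C$, and the voters who approve a candidate are
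its \emph{supporters}. Each candidate $c$ has a \emph{quality} $h_c>0$ and a
\emph{cost} $q_c>0$. Scaling all qualities by a common factor does not affect
the core, so we do not normalize them. We write $h(X)$ and $q(X)$ for sums over
$X\subseteq C$, and $[t]$ for $\{1,\dots,t\}$. Logarithms are binary.

Each voter owns one unit of money, and an \emph{outcome} is a set $W\subseteq C$
with $q(W)\le n$. In a \emph{multiwinner instance} with committee size $k$, all
costs equal $n/k$. An outcome with fewer than $k$ candidates can then be
completed arbitrarily without harming any of our guarantees.

\paragraph{Utilities.}
Utilities are additive, with $u_i(c)>0$ for $c\in A_i$ and $u_i(c)=0$ otherwise.
They are \emph{value utilities} if $u_i(c)=h_c$ for all $c\in A_i$. They are
\emph{quality-consistent} if $u_i(c)\ge u_i(c')$ whenever $c,c'\in A_i$ and
$h_c\ge h_{c'}$. The second class lets voters who merely count their
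representatives take part in the same election as voters who care mostly about
their best one.

\paragraph{Stability Notions.}
We use a single definition for both relaxations.

\begin{definition}
Let $\varepsilon\ge0$ and $\alpha\ge1$. A nonempty group $S\subseteq V$ and a
set $T\subseteq C$ \emph{$(\varepsilon,\alpha)$-block} a set $W\subseteq C$ if
\[
|S|\ge(1+\varepsilon)\,q(T)
\qquad\text{and}\qquad
u_i(T)>\alpha\,u_i(W)\quad\text{for all }i\in S.
\]
The \emph{$(\varepsilon,\alpha)$-core} consists of the outcomes that are not
$(\varepsilon,\alpha)$-blocked.
\end{definition}

The $(0,1)$-core is the usual core. When the parameters are clear, we say that a
candidate $c$ \emph{blocks} if its supporters block with $T=\{c\}$. By rescaling
the costs, slack $\varepsilon$ can equivalently be read as permission to exceed
the budget by an $\varepsilon$-fraction.

\section{Limits of Core Stability}
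\label{sec:limits}

We first show that the theorem of \citet{BGP26} has no constant-factor analog
with qualities.

\begin{theorem}\label{thm:unit}
Let $\alpha\ge1$ be an integer. There is a multiwinner instance with four
quality scores whose $(1/k,\alpha)$-core, and hence whose $(0,\alpha)$-core, is
empty
\begin{enumerate}
\item[(a)] with value utilities, for every $k\ge264\alpha^3$;
\item[(b)] with quality-consistent utilities, for every $k\ge120\alpha$.
\end{enumerate}
\end{theorem}

A common quality order excludes preference cycles among single candidates, so we
close a cycle with a \emph{set} of weak candidates. A group $P$ can afford one
strong candidate together with some helpers. It would rather have many weak
candidates, which other voters $Z$ would almost fully pay for. But once $P$
abandons the strong candidate, the helpers win over the voters in $Z$ with
medium candidates, and nobody pays for the weak ones.

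\begin{proof}
Let $r=4\alpha^2$ in case (a) and $r=1$ in case (b), and set $M=4\alpha(r+1)$.
In both cases $k\ge12(M+2\alpha)$.

\emph{Construction.} A \emph{gadget} has groups $Z_1,\dots,Z_M$ of $2M-1$ voters
each. For every $a\in[2\alpha]$, it also has a group $P_a$ of $M$ voters and $M$
\emph{helpers} $v_{a,1},\dots,v_{a,M}$. Its candidates, for $a\in[2\alpha]$ and
$j\in[M]$, are the following.
\begin{center}
\begin{tabular}{lll}
\toprule
candidate & supporters & quality\\
\midrule
$b_a$ & $P_a\cup\{v_{a,1},\dots,v_{a,M}\}$ & $4\alpha^2$\\
$d_{a,j}$ & $Z_j\cup\{v_{a,j}\}$ & $3\alpha$\\
$c_{a,j}$ & $Z_j\cup P_a$ & $1$\\
\bottomrule
\end{tabular}
\end{center}
Twelve disjoint gadgets contain $2M(12M+24\alpha-6)$ voters. We add further
voters until $n=2M(k-1)$. For every set of $2M$ voters, we add a \emph{filler}
of quality $1/(2\alpha k)$ approved by exactly this set. Each approved candidate
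is worth its quality, except that the voters in $P_a$ value $b_a$ at $r$. These
are value utilities in case (a) and quality-consistent utilities in case (b).

Since $(1+1/k)\,n/k\le2M$, a group of $2M|T|$ voters is large enough to block
with $T$. Suppose that some $W$ with $|W|\le k$ is not blocked. Fillers give
each voter utility at most $1/(2\alpha)$. Define the \emph{waste} of a gadget as
$2M$ times the number of its selected candidates, minus the number of voters who
approve at least one of them. We claim that every gadget has waste at least
$M/3$.

\smallskip\noindent\emph{Case 1: all $b_a$ of the gadget are selected.}
Let $N$ be the number of its selected $c$- and $d$-candidates. Each of them
covers at most $2M-1$ voters not covered by some $b_a$, so the waste is at least
$N$. Suppose that $N<M/2$. The set $J$ of indices $j$ for which $Z_j$ approves
none of these candidates then has $|J|>M/2$. Moreover, some $P_a$ approves fewer
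than $M/(4\alpha)$ of them, so its members have utility less than
$r+M/(4\alpha)+1=M/(2\alpha)$. The group $P_a\cup\bigcup_{j\in J}Z_j$ has
$M+(2M-1)|J|\ge2M|J|$ members. The set $\{c_{a,j}\mid j\in J\}$ gives utility
more than $M/2$ to the members of $P_a$, and utility $1$ to the others, who have
at most $1/(2\alpha)$. It therefore blocks. Hence $N\ge M/2$.

\smallskip\noindent\emph{Case 2: exactly $g\ge1$ of the $b_a$ are unselected.}
Let $x_j$ and $y_j$ count the selected $c$- and $d$-candidates approved by
$Z_j$. Consider an unselected $b_a$. Its helpers have utility at most
$3\alpha+1/(2\alpha)<4\alpha$. As $b_a$ does not block, $P_a$ approves a
selected $c$-candidate. Thus $\sum_jx_j\ge g$. Next, every $j$ has $y_j\ge1$ or
$x_j\ge3$. Otherwise, all supporters of $d_{a,j}$ would have utility less than
$3$, and $d_{a,j}$ would block.

Each selected $b_a$ covers $2M$ voters. The other covered voters belong to the
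groups $Z_j$, belong to the remaining $g$ groups $P_a$, or are helpers of
selected $d$-candidates. So the waste is at least
\[
\sum_{j\in[M]}\bigl(2M(x_j+y_j)-(2M-1)-y_j\bigr)-Mg.
\]
The $j$-th summand is at least $2Mx_j$ if $y_j\ge1$, and at least
$2M(x_j-1)\ge\frac43Mx_j$ if $y_j=0$. The waste is thus at least $Mg/3$, which
proves the claim.

\smallskip
It follows that at most $2Mk-12\cdot M/3=n-2M$ voters approve a member of $W$.
The filler of $2M$ of the other voters blocks, a contradiction.
\end{proof}

Part (b) is tight up to the constant.

\begin{observation}\label{obs:k}
Every multiwinner instance with quality-consistent utilities has a nonempty
$(0,k)$-core.
\end{observation}

\begin{proof}
Scan the candidates by non-increasing quality, and select a candidate if at
least $n/k$ of its supporters still have utility $0$. This yields a set $W$ of
at most $k$ candidates. If $(S,T)$ blocks, then $|T|\le k$, so every $i\in S$
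has some $c\in T$ with $u_i(c)>u_i(W)$. Then $c$ was rejected, and $i$ had
utility $0$ at that time. Each $c$ accounts for fewer than $n/k$ such voters,
contradicting $|S|\ge|T|\,n/k$.
\end{proof}

\section{Designing an Approximately Stable Rule}
\label{sec:rule}

The instance above relies on the budget being almost exactly used up. We now
show that any fixed slack removes the obstruction. Throughout this section,
utilities are quality-consistent and costs are arbitrary.

\subsection{An Efficiently Verifiable Certificate}

For $\beta\ge1$, define the \emph{offer} of voter $i$ for a candidate
$c\in A_i$, given a set $W$, by
\[
o_i^\beta(c,W)=\min\Bigl\{1,\frac{u_i(c)}{\beta\,u_i(W)}\Bigr\}.
\]
This is $1$ if $u_i(W)=0$. The offer for a candidate outside $A_i$ is $0$.
Offers can only fall as $W$ grows. They play the role of the personalized prices
in Lindahl-type certificates, such as those of \citet{BGP26} and \citet{Sko26}.
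For our purposes, it is essential that a voter offers her entire budget for a
much better candidate, even if she is already represented.

\begin{lemma}\label{lem:cert}
If $\sum_io_i^\beta(c,W)<(1+\varepsilon)q_c$ for every $c\notin W$, then $W$ is
not $(\varepsilon,\beta+1)$-blocked.
\end{lemma}

\begin{proof}
If $(S,T)$ blocks, then $u_i(T\setminus W)>\beta u_i(W)$ for all $i\in S$. So
$T\setminus W$ is nonempty, and the offers of each $i\in S$ for its members sum
to at least $1$. Summing over $S$ gives
$|S|<(1+\varepsilon)q(T\setminus W)$, a contradiction.
\end{proof}

\subsection{The Subsidized Greedy Rule}

The obvious way to obtain this certificate is to scan the candidates by quality
and buy those with sufficient offers. A voter then pays at most $1$ for her
first candidate. Afterwards she pays a subsidy of at most $1/\beta$ each time
her utility doubles. The difficulty is that the number of doublings is
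unbounded. We therefore first spend a small part of the budget on a base outcome
that limits the \emph{average} number of doublings to $O(\log\varepsilon^{-1})$.

\begin{definition}
Let $\varepsilon\in(0,1]$, $\delta=\varepsilon/28$, and
$\beta=\lceil2/\varepsilon\rceil\cdot\lceil\log(1+2/\delta)\rceil$. The
\emph{subsidized greedy rule} starts with $W=\emptyset$ and makes three passes.
\begin{enumerate}
\item Scan $C$ by non-increasing quality. Add $c$ if at least $q_c/\delta$ of
its supporters have $u_i(W)=0$. Afterwards, let $\theta_i$ be the utility of
voter $i$ for the first added candidate that she approves, or $0$ if there is
none.
\item Let $\tilde u_i(c)=u_i(c)$ if $u_i(c)\le\theta_i$ and $\tilde u_i(c)=0$
otherwise, extended additively to sets. The \emph{efficiency} of $c\notin W$ is
\[
\frac1{q_c}\sum_{i:\,\theta_i>0}\frac{\tilde u_i(c)}{\tilde u_i(W)}.
\]
While some candidate has efficiency at least $1/\delta$, add one of maximum
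efficiency. Call the result $W_0$.
\item Scan $C\setminus W_0$ by non-increasing quality. Add $c$ if
$\sum_io_i^\beta(c,W)\ge(1+\varepsilon)q_c$ for the current $W$.
\end{enumerate}
\end{definition}

The first pass is a simple form of the expanding approvals idea used by
\citet{BDKU26}. The second is a weighted and truncated form of sequential
Proportional Approval Voting.

\begin{theorem}\label{thm:rule}
For quality-consistent utilities and arbitrary costs, the subsidized greedy rule
computes in polynomial time an outcome in the $(\varepsilon,\beta+1)$-core,
where $\beta=O(\varepsilon^{-1}\log(2/\varepsilon))$.
\end{theorem}

The proof uses the following estimate twice. If $0\le x_1,\dots,x_t\le x_0$ and
$x_0>0$, then $z\le\log(1+z)$ for $z\in[0,1]$ gives
\begin{equation}\label{eq:log}
\sum_{s=1}^t\frac{x_s}{x_0+\dots+x_{s-1}}
\le\log\Bigl(1+\frac{x_1+\dots+x_t}{x_0}\Bigr).
\end{equation}

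\begin{lemma}\label{lem:base}
We have $q(W_0)\le7\delta n$, and $\sum_io_i^1(c,W_0)\le2q_c/\delta$ for all
$c\notin W_0$.
\end{lemma}

\begin{proof}
The first pass spends at most $\delta$ per newly represented voter, and thus at
most $\delta n$.

In the second pass, efficiencies only fall. For an integer $t\ge0$, let
$\gamma=2^t/\delta$, and let $X$ consist of the candidates added with an
efficiency in $[\gamma,2\gamma)$. They are added consecutively. Suppose that
$X\ne\emptyset$, and let $W'$ be the selection just before the first of them. At
$W'$, all efficiencies are below $2\gamma$. Put
$y_i=\tilde u_i(X)/\tilde u_i(W')$ if $\theta_i>0$, and $y_i=0$ otherwise. Then
$\sum_iy_i\le2\gamma q(X)$. Since
$\tilde u_i(c)\le\theta_i\le\tilde u_i(W')$, inequality~\eqref{eq:log} and
Jensen's inequality give
\[
\gamma\,q(X)\le\sum_{i\in V}\log(1+y_i)
\le n\log\Bigl(1+\frac{2\gamma\,q(X)}n\Bigr).
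\]
As $z>\log(1+2z)$ for $z\ge3$, we get $q(X)\le3n/\gamma$. Summing over $t$, the
second pass spends at most $6\delta n$.

Now let $c\notin W_0$. By quality consistency, a supporter with
$u_i(c)>\theta_i$ had utility $0$ when the first pass rejected $c$. There are
fewer than $q_c/\delta$ such supporters, and each offers at most $1$. Every
other supporter has $o_i^1(c,W_0)\le\tilde u_i(c)/\tilde u_i(W_0)$. These terms
sum to less than $q_c/\delta$, because the second pass has stopped.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rule}]
The running time is clearly polynomial. Since offers only fall, the final set
satisfies the condition of Lemma~\ref{lem:cert}. It remains to show that it
respects the budget.

Let $X$ be the set added in the third pass. Consider a voter $i$ who approves a
member of $X$, and let $c_1$ be the first such member. She offers at most $1$
for $c_1$, and she values every later candidate at most as much as $c_1$. We
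apply \eqref{eq:log} with $x_0=u_i(W_0)+u_i(c_1)$. Since
$u_i(c)/x_0\le o_i^1(c,W_0)$ for all $c\in X$, her offers for the members of
$X$, at the times they are added, sum to at most
\[
1+\frac1\beta\log\Bigl(1+\sum_{c\in X}o_i^1(c,W_0)\Bigr).
\]
Let $y=q(X)/n$. We average over all voters and use Jensen's inequality and
Lemma~\ref{lem:base}:
\[
(1+\varepsilon)y\le1+\frac1\beta\log\Bigl(1+\frac{2y}\delta\Bigr)
\le1+\frac{\max\{1,y\}}\beta\log\Bigl(1+\frac2\delta\Bigr)
\le1+\frac\varepsilon2\max\{1,y\}.
\]
This is impossible for $y>1$. Hence
$y\le(1+\varepsilon/2)/(1+\varepsilon)\le1-\varepsilon/4$. As
$7\delta=\varepsilon/4$, the total cost is at most $n$.
\end{proof}

Because costs are arbitrary, the rule also combines with quality maximization.
Suppose that all qualities are at most $1$. \citet{BDKU26} prove that if
$\sum_{c\in X}1/h_c\le k$, then completing $X$ to size $k$ with the best
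remaining candidates attains at least $3/4$ of the maximum total quality of a
committee. Running our rule with their \emph{reciprocal} costs $q_c=n/(kh_c)$
and completing the result gives the following.

\begin{corollary}
One can compute in polynomial time a committee that has at least $3/4$ of the
maximum total quality and is not $(\varepsilon,\beta+1)$-blocked under
reciprocal costs.
\end{corollary}

\section{The Price of Small Slack}
\label{sec:price}

For quality-consistent utilities, Theorem~\ref{thm:unit}(b) with $k=120\alpha$
shows that Theorem~\ref{thm:rule} is optimal up to the logarithm, already with
unit costs. We now turn to value utilities, where the bound from
Theorem~\ref{thm:unit}(a) is weaker.

\subsection{A Square-Root Bound}

\begin{theorem}\label{thm:sqrt}
With value utilities, the following statements hold.
\begin{enumerate}
\item[(a)] For arbitrary costs and $\varepsilon\in(0,1]$, the
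$(\varepsilon,\alpha)$-core is nonempty for some
$\alpha=O(\sqrt{\log(2m/\varepsilon)/\varepsilon})$.
\item[(b)] In multiwinner instances with $k\ge2$, the $(0,\alpha)$-core is
nonempty for some $\alpha=O(\sqrt{k\log k})$.
\end{enumerate}
\end{theorem}

The idea is to gain the factor $\alpha$ twice. A voter spends her whole budget
on utility $U$ only if she could not obtain about $U/\alpha$ cheaply as part of
a group. If such voters later block with a set $T$, they get $\alpha U$ from it.
A random $O(1/\alpha^2)$-fraction of $T$ would then have been a cheap way to
obtain $U/\alpha$, so there can only be few of them. The proof is in
Appendix~\ref{app:sqrt}. The procedure there searches over sets of candidates,
like the Greedy Cohesive Rule of \citet{PPS21}, and we do not claim that it runs
in polynomial time.

\subsection{Optimality in Large Instances}

Theorem~\ref{thm:sqrt} might suggest that $\varepsilon^{-1/2}$ is the true order
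and that the dependence on $m$ is an artifact. This is not the case.

\begin{theorem}\label{thm:costs}
For every integer $\alpha\ge2$ and every $0\le\varepsilon\le1/(30000\,\alpha)$,
there is an instance with value utilities and arbitrary costs whose
$(\varepsilon,\alpha)$-core is empty.
\end{theorem}

The construction, given in Appendix~\ref{app:costs}, strengthens the cycle of
Section~\ref{sec:limits} in two ways. First, groups at $\alpha$ different
utility scales contribute to the same weak candidates, which raises their joint
share of the cost from order $1/\alpha^2$ to order $1/\alpha$. Second, a parity
code decides which half of the voters in $Z$ is won over. The half depends on
which strong candidates have been abandoned, so weak candidates bought to
justify abandoning them lose half of their funding.

Together with Theorem~\ref{thm:rule}, this shows that the optimal factor for
participatory budgeting with value utilities lies between
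$\Omega(\varepsilon^{-1})$ and $O(\varepsilon^{-1}\log\varepsilon^{-1})$.

\section{Conclusion}

With respect to the core, candidate qualities lie strictly between approval
utilities and general additive utilities. Unlike the former, they admit no
constant approximation at the exact quota. Unlike the latter, they admit one for
every positive slack, and a simple rule attains a nearly optimal trade-off.

Several questions remain open. Is the factor $\log\varepsilon^{-1}$ in
Theorem~\ref{thm:rule} necessary? For committees with value utilities and no
slack, which exponent of $k$ between $1/3$ and $1/2$ is correct? Finally, at the
other end of the trade-off, how much slack is needed to achieve $\alpha=1$?

\appendix

\section{The Square-Root Bound}
\label{app:sqrt}

Theorem~\ref{thm:sqrt} follows from the next lemma.

\begin{lemma}\label{lem:sqrt}
For value utilities, arbitrary costs, and every $K\ge10$, there is an outcome
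$W$ with the following property. If $S\ne\emptyset$ and
$u_i(T)>(10K+1)\,u_i(W)$ for all $i\in S$, then
\[
|S|\le\Bigl(1+\frac{\log K+64\log(8|T|)}{K^2}\Bigr)\,q(T).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:sqrt}]
For (a), choose $K=O(\sqrt{\log(2m/\varepsilon)/\varepsilon})$ such that
$\log K+64\log(8m)<\varepsilon K^2$. For (b), apply the lemma with the costs
$q_c=n/(k+\frac12)$. Then $|W|\le k$. A pair that blocks in the original
instance has $|T|\le k$ and $|S|\ge|T|\,n/k=(1+\frac1{2k})\,q(T)$. The lemma
excludes this for a suitable $K=O(\sqrt{k\log k})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sqrt}]
For $x\ge1$, let $g(x)=\frac12\max\{0,\frac1x-\frac1K\}$. This function is
convex and non-increasing, is at most $\frac12$, and vanishes for $x\ge K$. The
\emph{levels} are the consecutive powers of two from one exceeding $h(C)$ down
to one that is at most $\min_ch_c/K$.

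\emph{Procedure.} Initially, $W=\emptyset$ and every voter is \emph{free}. A
voter may later be \emph{settled} with a baseline $\lambda_i\le u_i(W)$. A free
voter holds one unit of money, and a settled voter holds
$g(u_i(W)/\lambda_i)$. A \emph{step at level $\lambda$} adds a set
$X\subseteq C\setminus W$ to $W$, and then settles, with baseline $\lambda$,
every free voter whose utility is at least $\lambda$. The amount by which a
voter's money falls is her \emph{payment}, which is never negative. The step is
\emph{admissible} if the payments sum to at least $q(X)$.

We go through the levels in decreasing order. At each level, we perform the step
with $X=\emptyset$, followed by admissible steps with $X\neq\emptyset$ for as
long as one exists.

Let $W$ be the final set and $U_i=u_i(W)$. The total money starts at $n$, so
$q(W)\le n$. A voter who is never settled has $U_i=0$, and we give her the
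baseline $0$. Thus $i$ is free at the end of level $\lambda$ exactly if
$\lambda_i<\lambda$. By construction:
\begin{quote}
$(*)$ For every level $\lambda$ and every $X\subseteq C\setminus W$, a step with
$X$ at the end of level $\lambda$ would raise payments of at most $q(X)$.
\end{quote}

Let $(S,T)$ be as in the lemma and $T'=T\setminus W$. Then $u_i(T')>10K\,U_i$
for all $i\in S$. For $c\in T'$, let $\lambda(c)$ be the level in
$(h_c/(2K),\,h_c/K]$, and let $L_c$ be the set of supporters of $c$ with
$\lambda_i<\lambda(c)$. Put $r_c=q_c-|L_c|$ and $R=\sum_{c\in T'}r_c$. We
partition $S$ into four classes, placing each voter in the first one that
applies:
\begin{itemize}
\item $S_1$: the voter belongs to $L_c$ for some $c\in T'$;
\item $S_2$: she has $U_i\le K\lambda_i/2$;
\item $S_3$: she gets more than $2K^2\lambda_i$ from the members of $T'$ of
quality at least $4\lambda_i$;
\item $S_4$: all other voters.
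\end{itemize}
Clearly $|S_1|\le q(T')-R$. Every voter of $S$ with baseline $0$ is in $S_1$.

\medskip\noindent\emph{Claim 1: $r_c\ge0$ for all $c\in T'$, and
$|S_2|\le\frac45R$.}
Consider adding $c$ at the end of level $\lambda(c)$. Each voter in $L_c$ pays
$1$, because $h_c\ge K\lambda(c)$. By $(*)$, all other payments sum to at most
$r_c$, and in particular $r_c\ge0$.

A supporter $i\in S_2$ is already settled at that time. Put
$x=U_i/\lambda_i\le K/2$ and $y=h_c/\lambda_i<2K$. Her utility at that time is
at most $U_i$, so by convexity she pays at least $g(x)-g(x+y)$. If $x+y\le K$,
this is at least $y/(2Kx)$. Otherwise, it is at least $1/(4x)\ge y/(8Kx)$. In
both cases she pays at least $h_c/(8K\,U_i)$. Summed over the candidates of $T'$
that she approves, this exceeds $10/8$. Hence $\frac54|S_2|\le R$.

\medskip\noindent\emph{Claim 2: $|S_3|\le\frac15R+\frac{\log K}{K^2}\,q(T')$.}
Fix $c\in T'$ and a level $\lambda\in[\lambda(c),h_c/4]$. Let $n_{c,\lambda}$ be
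the number of supporters of $c$ with baseline $\lambda$. These supporters and
the voters in $L_c$ are free at the end of level $2\lambda$. If $c$ were added
then, each would pay at least $1-g(h_c/(2\lambda))\ge1-\lambda/h_c$. By $(*)$,
\[
|L_c|+n_{c,\lambda}\le\frac{q_c}{1-\lambda/h_c}
\le q_c\Bigl(1+\frac{2\lambda}{h_c}\Bigr),
\qquad\text{so}\qquad
n_{c,\lambda}\,\frac{h_c}\lambda\le r_c\,\frac{h_c}\lambda+2q_c.
\]
There are at most $\log K$ such levels, and the ratios $h_c/\lambda$ sum to at
most $4K$. Therefore
\[
2K^2|S_3|\le\sum_{c\in T'}\sum_\lambda n_{c,\lambda}\,\frac{h_c}\lambda
\le4KR+2\,q(T')\log K.
\]
The claim follows from $K\ge10$.

\medskip\noindent\emph{Claim 3: $|S_4|\le\frac{64\log(8|T|)}{K^2}\,q(T')$.}
Fix a level $\lambda$ for which the set $S_4^\lambda$ of voters in $S_4$ with
baseline $\lambda$ is nonempty. Then $\lambda\le h(C)$, so $2\lambda$ is a level
too. Let $T_\lambda=\{c\in T'\mid\lambda/|T|\le h_c<4\lambda\}$. Each
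$i\in S_4^\lambda$ has $u_i(T')>10K\,U_i>5K^2\lambda$. Of this, at most
$2K^2\lambda$ comes from qualities of at least $4\lambda$, and at most $\lambda$
from qualities below $\lambda/|T|$. Thus $u_i(T_\lambda)\ge2K^2\lambda$.

Let $X$ contain each member of $T_\lambda$ independently with probability
$16/K^2$. Then $u_i(X)$ has a mean $E\ge32\lambda$ and variance at most
$4\lambda E$. By Chebyshev's inequality, $u_i(X)\ge E/2\ge2\lambda$ with
probability at least $\frac12$. In that event, $i$ pays at least $\frac12$ if
$X$ is added at the end of level $2\lambda$. Taking expectations in $(*)$ gives
$\frac14|S_4^\lambda|\le16\,q(T_\lambda)/K^2$. Each candidate lies in
$T_\lambda$ for at most $\log(8|T|)$ levels, which proves the claim.

\medskip
When the four bounds are added, the terms in $R$ cancel. This proves the lemma.
\end{proof}

\section{The Lower Bound with Costs}
\label{app:costs}

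We prove Theorem~\ref{thm:costs}. Voters come in groups with identical ballots.
We give each group a rational \emph{mass} and measure costs in the same unit.
Multiplying by a common denominator turns masses into numbers of voters. Let
\[
\mu=\frac1{32\alpha^2},\qquad s=\frac{\alpha\mu}2=\frac1{64\alpha},\qquad
\rho=48\alpha^3,\qquad\eta=\frac1{2\alpha},\qquad\delta=10^{-4}.
\]

\paragraph{Construction.}
Take $\alpha$ complete $\rho$-ary trees with $\alpha$ levels each, and let
$\mathcal N$ be the set of all their nodes. Let $M=M_0\rho^{\alpha-1}$, where
$M_0$ is chosen below. We call the elements of $[M]$ \emph{slices}. Each node
$v$ has a set $J_v$ of slices: a root has all of $[M]$, and the children of $v$
split $J_v$ into equal parts. The \emph{weight} of $v$ is $w_v=|J_v|/M$, and
$w(\sigma)$ is the total weight of $\sigma\subseteq\mathcal N$. Weights do not
depend on $M_0$, and $\rho^{\alpha-1}w(\sigma)$ is an integer. For a tree $a$
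and a slice $j$, the \emph{path} $(a,j)$ consists of the $\alpha$ nodes $v$ of
tree $a$ with $j\in J_v$.

The groups of voters are the following.
\begin{itemize}
\item For each node $v$, there are a group $P_v$ of mass $\mu w_v$ and a group
$Y_v$ of mass $4\mu w_v$. If $v$ is not a root, there is also a group $H_v$ of
mass $2\mu w_v$.
\item For each slice $j$ and each $x\in\{0,1\}^{\mathcal N\cup\{0\}}$, there is
a group $Z_{j,x}$. These groups have equal masses, which sum to $2$.
\end{itemize}
The total mass is $n\le2+7\mu\alpha^2<3$. For $\sigma\subseteq\mathcal N$, call
$Z_{j,x}$ \emph{$\sigma$-even} or \emph{$\sigma$-odd} according to the parity of
$x_0+\sum_{v\in\sigma}x_v$. Within a slice, each parity has mass $1/M$. For
$\tau\ne\sigma$, each of the four combinations of a $\sigma$-parity and a
$\tau$-parity has mass $1/(2M)$ within a slice, since distinct nonzero linear
forms over $\mathbb F_2$ are independent.

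Let $\Gamma=\alpha2^{|\mathcal N|}+1$. The candidates are as follows.
\begin{center}\small
\begin{tabular}{lll}
\toprule
candidate & supporters & quality\\
\midrule
$b_v$ for each node $v$
 & $P_v$, $Y_v$, and $H_{v'}$ for the children $v'$ of $v$
 & $|J_v|/(8\alpha)$\\
$e_v$ for each non-root $v$ & $P_v$ and $H_v$ & $5\alpha|J_v|$\\
$d_\sigma$ for each $\sigma\subseteq\mathcal N$
 & all $\sigma$-odd groups, and $Y_v$ for $v\in\sigma$
 & $\Gamma(3\alpha)^{1+\rho^{\alpha-1}w(\sigma)}$\\
$c_{a,j,\sigma}$ for each path $(a,j)$
 & the $\sigma$-even groups of slice $j$, & $1$\\
\quad and each $\sigma$ disjoint from it
 & \quad and $P_v$ for $v$ on the path $(a,j)$ &\\
one private candidate per group & that group & $\eta$\\
\bottomrule
\end{tabular}
\end{center}
Each $c$-candidate costs $(1+s)/M$. Every other candidate costs exactly the mass
of its supporters. A $Z$-group gets utility at most $\Gamma$ from all
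$c$-candidates and private candidates together. Finally, let $M_0$ be a multiple
of $8\alpha^2$ that is so large that $M_0/(8\alpha^2)>h_{d_\sigma}+1$ for all
$\sigma$. The right-hand side does not depend on $M_0$.

\begin{lemma}\label{lem:excess}
Every $W\subseteq C$ with $q(W)\le n+\delta/\alpha$ is $(0,\alpha)$-blocked.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:costs}]
Divide all costs by $1+\varepsilon$. An outcome of the new instance has original
cost at most $(1+\varepsilon)n\le n+\delta/\alpha$. By the lemma, it is
$(0,\alpha)$-blocked under the original costs. This is the same as being
$(\varepsilon,\alpha)$-blocked under the new costs.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:excess}]
Suppose that $W$ is not blocked. Let $N$ be the number of $c$-candidates in $W$,
and let $N_v$ be the number of those approved by $P_v$. The \emph{load}
$\ell(G)$ of a group $G$ is the number of members of $W$ that it approves,
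except that $P$-groups do not count $c$-candidates. By the choice of the costs,
\begin{equation}\label{eq:excess}
q(W)-n=\frac{sN}M+\sum_G\operatorname{mass}(G)\,\bigl(\ell(G)-1\bigr).
\end{equation}
Every group approves a member of $W$, as otherwise its private candidate blocks.
So only $P$-groups can contribute negatively to the sum. Their total mass is
$\mu\alpha^2=1/32$. Let $F=\{v\mid b_v\notin W\}$.

\medskip\noindent\emph{Claim 1: $W$ contains exactly one $d$-candidate
$d_\sigma$, and the $Y$-groups contribute at least
$2\mu\,w(\sigma\triangle F)$ to \eqref{eq:excess}.}
If $W$ contained none, then $d_\emptyset$ would block. If it contained two, then
$Z$-groups of total mass $\frac12$ would have load at least $2$, and
\eqref{eq:excess} would be at least $\frac12-\frac1{32}$.

Suppose that $w(F)>w(\sigma)$. Then $h_{d_F}\ge3\alpha h_{d_\sigma}$, while
every supporter of $d_F$ has utility at most
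$h_{d_\sigma}+\Gamma<2h_{d_\sigma}$. So $d_F$ would block. Hence
$w(\sigma\setminus F)\ge w(F\setminus\sigma)$. For $v\in\sigma\setminus F$, the
group $Y_v$ has load at least $2$. The $Y$-groups therefore contribute at least
$4\mu\,w(\sigma\setminus F)\ge2\mu\,w(\sigma\triangle F)$.

\medskip
Call a node $v$ \emph{disturbed} if $v\in F\cup\sigma$ or $e_v\in W$. Call a
path disturbed if it contains a disturbed node. Let $D$ be the number of
disturbed paths $(a,j)$, divided by $M$.

\medskip\noindent\emph{Claim 2: The $P$-groups contribute at least
$-\mu D-sN/(2M)$.}
Call $v$ \emph{heavy} if $N_v\ge4|J_v|$. If the parent of $v$ is in $F$, then
$e_v\in W$ or $v$ is heavy. Otherwise, $H_v$ would have utility at most $\eta$,
and $P_v$ at most $|J_v|/(8\alpha)+4|J_v|+\eta<5|J_v|$, so $e_v$ would block.

Consider a path $v_1,\dots,v_\alpha$, listed from the root. Let $z_0=1$. For
$t\ge1$, let $z_t$ be the indicator of $b_{v_t}\in W$, and let $\chi_t$ be the
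indicator that $v_t$ is heavy. The previous paragraph gives
\[
\ell(P_{v_t})-1+\chi_t\ge z_t-z_{t-1}.
\]
The right-hand sides sum to $z_\alpha-1$. This is at least $-1$, and it is $0$
on an undisturbed path. Each node $v$ lies on $|J_v|$ paths. Summing over all
paths and multiplying by $\mu/M$, the $P$-groups contribute at least
\[
-\mu D-\frac\mu M\sum_{v\text{ heavy}}|J_v|
\ \ge\ -\mu D-\frac\mu{4M}\sum_vN_v
\ =\ -\mu D-\frac{\mu\alpha N}{4M}
\ =\ -\mu D-\frac{sN}{2M}.
\]

\medskip\noindent\emph{Claim 3: The other groups contribute at least $2\mu D$.}
The disturbed nodes without a disturbed proper ancestor have total weight $D$.
We find a separate contribution of $2\mu w_v$ for each such node $v$.

If $e_v\in W$, then $H_v$ has load at least $2$, because the parent of $v$ is
not in $F$. So $H_v$ provides the contribution. If $e_v\notin W$ and
$v\in\sigma\triangle F$, then Claim~1 provides it.

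In the remaining case, $v\in\sigma\cap F$ and $e_v\notin W$. Since $b_v$ does
not block, one of its supporters has utility at least $|J_v|/(8\alpha^2)$. This
is not $Y_v$, by the choice of $M_0$. Nor is it $H_{v'}$ for a child $v'$, whose
utility is at most $5\alpha|J_v|/\rho+\eta<|J_v|/(8\alpha^2)$. So it is $P_v$,
whose utility is at most $N_v+\eta$. As $|J_v|/(8\alpha^2)$ is an integer, we
get $N_v\ge|J_v|/(8\alpha^2)$.

Each of these $N_v$ candidates has the form $c_{a,j,\tau}$ with $v\notin\tau$,
and hence $\tau\ne\sigma$. It therefore adds $1$ to the load of $Z$-groups of
mass $1/(2M)$ that also approve $d_\sigma$. This yields a contribution of
$N_v/(2M)\ge w_v/(16\alpha^2)=2\mu w_v$. No path contains two of the nodes under
consideration, so no candidate is used twice.

\medskip
By \eqref{eq:excess} and Claims~2 and~3, we have
$sN/(2M)+\mu D\le\delta/\alpha$. Thus $N\le128\,\delta M$ and
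$D\le32\,\delta\alpha$.

\medskip\noindent\emph{Claim 4: $W$ is blocked.}
Fewer than half of the trees have more than $256\,\delta M/\alpha$ selected
$c$-candidates, and fewer than half have more than $64\,\delta M$ disturbed
paths. Fix a tree $a$ with neither property. Let $J$ be the set of slices $j$
such that the path $(a,j)$ is undisturbed and $W$ contains no $c$-candidate of
slice $j$, from any tree. At most $192\,\delta M$ slices lie outside $J$. Let
$T=\{c_{a,j,\sigma}\mid j\in J\}$. These candidates exist, because undisturbed
paths avoid $\sigma$.

Call a node $v$ of tree $a$ \emph{good} if $|J\cap J_v|\ge|J_v|/2$ and
$N_v\le|J_v|/(8\alpha)$. On each level of the tree, the nodes violating the
first condition have weight at most $384\,\delta$. Those violating the second
have weight at most $2048\,\delta$. So the good nodes have weight at least
$\frac12$ on every level, and their $P$-groups have total mass at least
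$\alpha\mu/2=s$.

Let $S$ consist of these $P$-groups and the $\sigma$-even groups of the slices
in $J$. Its mass is at least $s+|J|/M\ge q(T)$. A good node $v$ lies on an
undisturbed path, so $e_v\notin W$. Hence $P_v$ has utility at most
$2|J_v|/(8\alpha)+\eta<|J_v|/(2\alpha)$ from $W$, and at least $|J_v|/2$ from
$T$. The $Z$-groups in $S$ have utility at most $\eta$ from $W$, and
$1>\alpha\eta$ from $T$. Thus $(S,T)$ blocks $W$, a contradiction.
\end{proof}

\end{document}
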